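\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\FD}{H_{\mathrm{FD}}}
\newcommand{\IP}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Universal inequalities and the growth of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The universal inequalities for Dirichlet eigenvalues in $\R^n$ improve as $n$ grows. We show that on a finitely generated group the role of $n$ is played by the degree $D\le\infty$ of volume growth. On every such group, $\lambda_k\le C(k/\ell)^\theta\lambda_\ell$ holds for all finite sets exactly when $\theta\ge 2/D$.

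For elementary amenable groups we prove a dichotomy. Either the group is virtually nilpotent, or Yang's inequality holds near the bottom of the spectrum with an arbitrarily small constant. In the second case $\lambda_{k+1}/\lambda_k\to1$ as $\lambda_k\to0$, uniformly in $k$ and in the set. Yang's constant vanishes in the same way on amenable groups without Shalom's property $\FD$, and on regular trees.
\end{abstract}

\maketitle

\section{Introduction}

Let $0<\lambda_1\le\lambda_2\le\cdots$ be the Dirichlet eigenvalues of a bounded domain in $\R^n$. An inequality between them is called universal if it holds for every domain. The first of these, due to Payne, P\'olya and Weinberger \cite{PPW} and Thompson \cite{Tho}, gives $\lambda_{k+1}\le(1+\frac4n)\lambda_k$. Yang \cite{Yang} strengthened it to
\begin{equation}\label{eq:euclid}
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le\frac4n\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\lambda_i ,
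\end{equation}
and Cheng and Yang \cite{CY07} deduced that $\lambda_{k+1}\le(1+\frac4n)k^{2/n}\lambda_1$. For general ratios $\lambda_k/\lambda_\ell$ see \cite{HH,Fun}, and for hyperbolic space see \cite{CY09,Luo}. By Weyl's law, neither the constant in \eqref{eq:euclid} nor the exponent $2/n$ can be lowered. These inequalities therefore measure the dimension of the space.

We ask what they measure on a discrete group. A \textbf{network} $(V,c)$ is a countable set with symmetric weights $c(x,y)\ge0$, and we write $x\sim y$ if $c(x,y)>0$. Our networks are connected and locally finite. Put
\[
\pi(x)=\sum_yc(x,y),\qquad P(x,y)=c(x,y)/\pi(x),\qquad \Delta=I-P,
\]
and let $\lambda_{\min}$ be the bottom of the spectrum of $\Delta$ on $L^2(V,\pi)$. For a finite set $\Omega$, let $\Delta_\Omega$ be the compression of $\Delta$ to $L^2(\Omega)$, with eigenvalues $\lambda_1\le\dots\le\lambda_{|\Omega|}\le2$. The analogue of \eqref{eq:euclid} is
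\begin{equation}\label{eq:yang}
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le C\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)(\lambda_i-\lambda_{\min}).
\end{equation}

Throughout, $G$ is an infinite finitely generated group, and $\mu$ is a symmetric probability measure whose support is finite and generates $G$. The Cayley network $(G,\mu)$ has weights $c(x,y)=\mu(x^{-1}y)$. By Kesten's theorem, $\lambda_{\min}=0$ exactly when $G$ is amenable. If $G$ is virtually nilpotent, the ball $B_r$ has size comparable to $r^D$ for an integer $D$, the \textbf{growth degree}. Otherwise the growth is faster than any polynomial \cite{Gro}, and we put $D=\infty$.

Hua, Lin and Su \cite{HLS} proved a variant of \eqref{eq:yang} on $\Z^n$ with constant $4/n$. Hua and Yadin \cite{HY} proved \eqref{eq:yang} on all amenable groups with $C=6/\mu_*$, where $\mu_*$ is the least weight of a generator. They also proved variants for special measures on groups that map onto $\Z^n$, and for regular trees. None of these bounds sees the growth of the group. For instance, they do not treat the lamplighter group $\Z_2\wr\Z$ any better than $\Z$.

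Large-scale geometry can only show near the bottom of the spectrum, so we make the following definition.

\begin{dfn}
The \textbf{asymptotic Yang constant} $C_Y^0$ of a network is the infimum of all $C$ with the following property. For some $z_0>0$, \eqref{eq:yang} holds for all finite $\Omega$ and all $k<|\Omega|$ with $\lambda_k-\lambda_{\min}\le z_0$.

The network has \textbf{rapid spectral growth} if for every $\eps>0$ and every integer $M\ge1$ there is $z_0>0$ such that, for all finite $\Omega$ and all $k$ with $\lambda_k-\lambda_{\min}\le z_0$, we have $|\Omega|\ge Mk$ and
\[
\lambda_{Mk}-\lambda_{\min}\le(1+\eps)(\lambda_k-\lambda_{\min}).
\]
\end{dfn}

Rapid spectral growth implies $C_Y^0=0$, see Lemma~\ref{lem:rapid}. It is the behaviour that \eqref{eq:euclid} suggests for $n=\infty$.

\subsection{Amenable groups}

The elementary amenable groups form the smallest class that contains the finite and the abelian groups and is closed under subgroups, quotients, extensions and directed unions. The class contains all solvable groups and all finitely generated amenable linear groups. Within it, universal inequalities characterize polynomial growth.

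\begin{thm}\label{thm:dichotomy}
Let $G$ be elementary amenable.
\begin{enumerate}
\item[(a)] If $G$ is not virtually nilpotent, then $(G,\mu)$ has rapid spectral growth. In particular $C_Y^0=0$.
\item[(b)] If $G$ is virtually nilpotent, then $C_Y^0\ge4/D$, and there are finite sets with $\lambda_1\to0$ and $\liminf\lambda_2/\lambda_1\ge2^{2/D}$.
\end{enumerate}
\end{thm}

Part (a) is deduced from a more general statement. A group has Shalom's property $\FD$ if every unitary representation with non-zero reduced first cohomology has a non-zero finite-dimensional subrepresentation \cite{Sha}.

\begin{thm}\label{thm:amenable}
Let $G$ be amenable, and assume one of the following.
\begin{enumerate}
\item[(i)] $G$ does not have property $\FD$.
\item[(ii)] The commutator subgroup of some finite index subgroup of $G$ is not finitely generated.
\item[(iii)] $G$ has a virtually polycyclic quotient that is not virtually nilpotent.
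\end{enumerate}
Then $(G,\mu)$ has rapid spectral growth.
\end{thm}

By \cite{Sha}, case (i) includes every amenable $G$ in which no finite index subgroup maps onto $\Z$. Grigorchuk's group and amenable simple groups are examples. On the other hand, $\Z_2\wr\Z$ and polycyclic groups do have property $\FD$, and for them a different argument is needed. We know of no amenable group with $D=\infty$ that escapes all three cases, but we have not proved that there is none.

\subsection{All groups}

For the Cheng--Yang bound we determine the optimal exponent with no assumption on the group.

\begin{thm}\label{thm:exponent}
Let $\theta>0$. There is a constant $C$ such that
\[
\lambda_k\le C\,(k/\ell)^{\theta}\,\lambda_\ell\qquad\text{for all finite }\Omega\subset G\text{ and }1\le\ell\le k\le|\Omega|
\]
if and only if $\theta\ge2/D$.
\end{thm}

Behind this is a comparison with absolute constants, Theorem~\ref{thm:comparison}. It says that the eigenvalue counting function of any finite set grows at least as fast as the spectral distribution of the whole group.

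\subsection{Trees}

Let $\T_d$ be the $d$-regular tree with simple random walk, so that $\lambda_{\min}=1-2\sqrt{d-1}/d$. The constant obtained for it in \cite{HY} is $8\sqrt{d-1}/d$.

\begin{thm}\label{thm:tree}
For every $d\ge3$, the tree $\T_d$ has rapid spectral growth. In particular $C_Y^0=0$.
\end{thm}

Let us outline the proofs. Like the earlier ones, they start from a commutator inequality in the spirit of \cite{HS97} and \cite{HY}. In case (i) we apply it to a harmonic cocycle, as Hua and Yadin do, and gain from an estimate of Ozawa \cite{Oza}.

In the other cases the network has a harmonic height function whose sublevel sets fall apart into many cells. Separating the cells costs energy only at the level where they meet. This is cheap for an eigenfunction that barely reaches that level, but different eigenfunctions end at different levels. The main new step is to sweep a potential wall through $\Omega$, so that each eigenfunction is tested when the wall removes it. The heights come from the Bieri--Neumann--Strebel invariant \cite{BNS} and from affine representations. The latter were used in a related way by Meyerovitch and Yadin \cite{MY} to construct harmonic functions.

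Section~\ref{sec:notation} fixes notation. Section~\ref{sec:universal} contains the three general estimates, and Section~\ref{sec:proofs} derives the theorems from them. Section~\ref{sec:applications} gives consequences and two questions.

\section{Notation and basic facts}\label{sec:notation}

\subsection{Kernels}

We identify an operator on $L^2(\Omega)$ with its matrix in the orthonormal basis $e_x=\pi(x)^{-1/2}\delta_x$. Thus $\Delta(x,y)=-\sqrt{P(x,y)P(y,x)}$ for $x\ne y$. The symbol $\one_X$ denotes both the indicator of $X$ and multiplication by it.

A \textbf{kernel} is a real positive semidefinite function $\phi$ on $V\times V$. We will use Schur's theorem that the entrywise product $A\circ B$ of positive semidefinite matrices is positive semidefinite. If $\phi(x,x)=1$ for all $x$, put
\[
\Ee_\phi(x)=\sum_yP(x,y)(1-\phi(x,y)),\qquad \Dd_\phi(A)=\sum_{x,y}A(x,y)^2(1-\phi(x,y)).
\]
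For positive semidefinite $A$ we have $A(x,y)^2\le A(x,x)A(y,y)$, and the inequality of the means gives
\begin{equation}\label{eq:cost}
-\sum_{x,y}A(x,y)\Delta(x,y)(1-\phi(x,y))\le\sum_xA(x,x)\,\Ee_\phi(x).
\end{equation}
If $R$ is self-adjoint with non-negative entries, the Schur test reads
\begin{equation}\label{eq:schur}
\|\one_XR\one_Y\|^2\le\sup_X(R\one_Y)\cdot\sup_Y(R\one_X).
\end{equation}

\subsection{Counting eigenvalues}

Let $N_\Omega(z)=\#\{i:\lambda_i\le z\}$. When $\lambda_{\min}=0$, rapid spectral growth means that for all $\eps$ and $M$,
\begin{equation}\label{eq:rapid}
N_\Omega((1+\eps)z)\ge M\,N_\Omega(z)\qquad\text{for all $\Omega$ and all } z\le z_0(\eps,M).
\end{equation}
We will obtain this from the following implication, valid for $0<z<z'$:
\begin{equation}\label{eq:riesz}
\sum_i(z'-\lambda_i)_+^3\le\eta\,z'^3N_\Omega(z')\quad\Longrightarrow\quad N_\Omega(z)\le\eta\Big(\frac{z'}{z'-z}\Big)^3N_\Omega(z').
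\end{equation}

\begin{lem}\label{lem:rapid}
Rapid spectral growth implies $C_Y^0=0$.
\end{lem}

\begin{proof}
Only the numbers $\lambda_i-\lambda_{\min}$ are involved, so assume $\lambda_{\min}=0$. Let $q=1+\eps$, $M\ge2$ and $z=\lambda_{k+1}$. If $\lambda_k$ is small, then so is $z$. The terms with $\lambda_i>z/q^2$ satisfy $z-\lambda_i\le(q^2-1)\lambda_i$. The other terms contribute at most $z^2N_\Omega(z/q^2)$ to the left side of \eqref{eq:yang}. By \eqref{eq:rapid} there are at least $(M-1)N_\Omega(z/q^2)$ eigenvalues in $(z/q^2,z/q]$, and each has $(z-\lambda_i)\lambda_i\ge\eps z^2/q^3$. So \eqref{eq:yang} holds with $C=q^2-1+q^3/(\eps(M-1))$, which can be made arbitrarily small.
\end{proof}

\section{Universal inequalities}\label{sec:universal}

\subsection{A commutator inequality}

\begin{lem}\label{lem:commutator}
Let $H=\Delta_\Omega+W$, where $W\ge0$ is a function on $\Omega$, and let $\Lambda=(z-H)_+$ with $z>0$. Let $\phi$ be a kernel with unit diagonal. Then
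\[
\Dd_\phi(\Lambda)\le\sum_x\Lambda(x,x)\,\Ee_\phi(x).
\]
If $F$ is $K$-Lipschitz on $[0,z]$, then $\Dd_\phi(F(\Lambda))\le K^2\Dd_\phi(\Lambda)$.
\end{lem}

\begin{proof}
Let $\Lambda'=(H-z)_+=\Lambda+H-z$. The entries of $\Lambda\circ\Lambda'$ sum to $\tr\Lambda\Lambda'=0$. Those of $\Lambda\circ\Lambda'\circ\phi$ have a non-negative sum, by Schur's theorem. Hence
\[
\sum_{x,y}\Lambda(x,y)\,(\Lambda+H-z)(x,y)\,(1-\phi(x,y))\le0 .
\]
The diagonal terms vanish, and off the diagonal $H-z$ agrees with $\Delta$. Now apply \eqref{eq:cost}.

For the second claim write $\phi(x,y)=\sum_am_a(x)m_a(y)$ on $\Omega$. Then $2\Dd_\phi(A)=\sum_a\|[A,m_a]\|_{\HS}^2$. In an eigenbasis of $\Lambda$, each entry of $[F(\Lambda),m_a]$ is at most $K$ times the corresponding entry of $[\Lambda,m_a]$ in absolute value.
\end{proof}

\subsection{Comparison with the whole group}

On $(G,\mu)$ let $E_z$ be the spectral projection of $\Delta$ on $[0,z]$. The \textbf{spectral distribution} of $G$ is $N_G(z)=E_z(1,1)$; see \cite{BPS} for background. If $N_G(z)>0$, then $\phi=E_z/N_G(z)$ is a left-invariant kernel with unit diagonal, and
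\begin{equation}\label{eq:Ez}
\Ee_\phi=(\Delta E_z)(1,1)/N_G(z)\le z .
\end{equation}

\begin{thm}\label{thm:comparison}
For every finite $\Omega\subset G$ and $0<z\le z'$,
\[
N_\Omega(z)\,N_G(z')\le4\,N_\Omega(5z')\,N_G(8z).
\]
\end{thm}

The proof multiplies the eigenfunctions by all translates of one function, a device that goes back to Lieb \cite{Lieb}.

\begin{proof}
We may assume $4z\le z'$ and $N_G(z')>0$, since otherwise the claim is trivial. Let $k=N_\Omega(z)$ and $\phi=E_{z'}/N_G(z')$. Let $\Pi$ and $\Pi'$ be the spectral projections of $\Delta_\Omega$ on $[0,z]$ and $[0,5z']$. The matrix $A=\Pi\circ\phi$ is positive semidefinite and has trace $k$. By \eqref{eq:cost} and \eqref{eq:Ez}, $\tr A\Delta_\Omega\le k(z+z')\le\frac54kz'$. Therefore $\tr\Pi'A\ge\frac34k$.

Put $E=E_{8z}$ and $B=(I-E)\Pi(I-E)$. The eigenfunctions in the range of $\Pi$ have Rayleigh quotient at most $z$, so $\tr B\le k/8$. Also $\Pi\le2E\Pi E+2B\le2E+2B$. As an operator, $\phi\le I/N_G(z')$. Using Schur's theorem twice, we get on $L^2(\Omega)$
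\[
A\le2E\circ\phi+2B\circ\phi\le\frac{2N_G(8z)}{N_G(z')}\,I+2B\circ\phi .
\]
Thus $\frac34k\le2N_\Omega(5z')N_G(8z)/N_G(z')+\frac14k$.
\end{proof}

\subsection{The moving wall}

Let $(X_n)$ be the Markov chain with transition matrix $P$. Given $z>0$, let $\tau$ be an independent time with $\Pr(\tau=n)=z(1+z)^{-n-1}$ for $n\ge0$. Then $\E_xf(X_\tau)=z(\Delta+z)^{-1}f(x)$ for bounded $f$.

\begin{dfn}
A \textbf{height} is a non-constant function $h$ with $\Delta h=0$, together with a group $G_0$ of permutations of $V$ that has finitely many orbits and preserves $P$ and the differences $h(x)-h(y)$.

The height \textbf{branches} if there are kernels $\phi_t$, $t\in\R$, with values in $[0,1]$ and with $\phi_t(x,x)=1$ whenever $h(x)<t$, such that
\begin{enumerate}
\item[(B1)] $1-\phi_t(x,y)\le Ce^{h(x)-t}$ for all $t$ and all $x\sim y$;
\item[(B2)] $\sup\{\E_x\phi_t(X_\tau,y):\ t\in\R,\ x,y\in V,\ h(x)\ge t\}\to0$ as $z\to0$.
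\end{enumerate}
\end{dfn}

On $\Z_2\wr\Z$, for example, $h$ is the position of the lamplighter, and $\phi_t$ tests whether two points below level $t$ have the same lamps from $t$ onwards.

\begin{thm}\label{thm:wall}
A network with $\lambda_{\min}=0$ and a branching height has rapid spectral growth.
\end{thm}

\begin{proof}
Fix $0<w\le1/27$, and put $v=w^{4/3}\le w/3$. The wall is the function
\[
U(s)=w^{-3}\min\{s_+,w\},\qquad s\in\R .
\]
For $z>0$ and a position $p\in\R$, regard $s=\sqrt z\,h-p$ as a function on $V$, and set
\[
H=\Delta_\Omega+zU(s),\qquad\Lambda=(z-H)_+,\qquad R=z(H+z)^{-1},
\]
\[
S=\{0<s<w\},\qquad S'=\{0<s<3v\},\qquad N=N_\Omega(z).
\]
Note that $0\le\Lambda\le z$ and that $\Lambda$ has rank at most $N$. Below, $C$ depends only on the network, $h$ and the constant in (B1). The term $o(1)$ tends to $0$ as $z\to0$ with $w$ fixed, uniformly in everything else. Steps 1--3 show that for all $z\le z_0(w)$, all $p$ and all $\Omega$,
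\begin{equation}\label{eq:claim}
\|\one_S\Lambda\|_{\HS}^2\le Cw^{10/3}z^2N .
\end{equation}

\emph{Step 1: the resolvent near the wall.} The entries of $R$ are non-negative. If $F\ge0$ on $V$ and $(z^{-1}\Delta+U(s)+1)F\ge g$ on $\Omega$, then $Rg\le F$ on $\Omega$. In particular $R1\le1$ and $R\,U(s)\le1$, and $Rg(x)\le\E_xg(X_\tau)$ for bounded $g\ge0$.

The function $\sigma^2(x)=\sum_yP(x,y)(h(y)-h(x))^2$ is $G_0$-invariant and not identically zero. The chain induced on the finite set of orbits is irreducible. So there are $a>0$ and a $G_0$-invariant function $\omega$ with $\Delta\omega=\sigma^2-2a$. Consider the operator $L=-a\,d^2/ds^2+U+1$ on $\R$.

Let $g\ge0$ be bounded and Lipschitz on $\R$, and let $f=L^{-1}g$. Then $f''$ is bounded and Lipschitz. Since $\Delta h=0$, Taylor's formula shows that $F=f(s)+\frac z2f''(s)\,\omega$ satisfies
\[
(z^{-1}\Delta+U(s)+1)F=g(s)+O(\sqrt z).
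\]
Adding a multiple of $\sqrt z$ to $F$, we obtain
\begin{equation}\label{eq:barrier}
R\,g(s)\le f(s)+o(1).
\end{equation}

Let $\mathcal G$ be the Green function of $L$, and let $s'\in[-w,2w]$. Since $U=w^{-2}$ on $[w,2w]$, every $f\in H^1(\R)$ satisfies $f(s')^2\le Cw\int(af'^2+Uf^2)$. Taking $f=\mathcal G(\cdot,s')$ gives $\mathcal G(s',s')\le Cw$. By the maximum principle,
\[
\mathcal G(s',s)=\mathcal G(s,s')\le Cw\,e^{-|s-s'|/\sqrt a}\qquad(s\in\R).
\]
Apply \eqref{eq:barrier} to $g=1$, and to Lipschitz majorants of $\one_{(0,w)}$ and $\one_{(0,3v)}$ that are supported in $[-w,2w]$ and have integrals at most $2w$ and $6v$. For small $z$ this gives
\[
R1\le Cw\ \text{ on }S,\qquad R\one_S\le Cw^2,\qquad R\one_{S'}\le Cwv .
\]
Since $\one_{\{s>0\}}\le\one_S+w^2U(s)$, we also have $R\one_{\{s>0\}}\le Cw^2$. The Schur test \eqref{eq:schur} now yields
\begin{equation}\label{eq:norms}
\|\one_SR\|^2\le Cw^3,\qquad\|\one_{S'}R\|^2\le Cw^2v,\qquad\|\one_SR\one_{\{s>0\}}\|^2\le Cw^4 .
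\end{equation}

\emph{Step 2: a cheap kernel.} Choose $t$ so that $\{h\ge t\}=\{s\ge3v\}$, namely $t=(p+3v)/\sqrt z$. Let $\vartheta=\frac\pi2\min\{1,(s-v)_+/v\}$, and define
\[
\phi(x,y)=\cos\vartheta(x)\cos\vartheta(y)\,\phi_t(x,y)+\sin\vartheta(x)\sin\vartheta(y).
\]
This is a kernel. It has unit diagonal, because $\cos\vartheta=0$ where $s\ge2v$. We have
\[
1-\phi(x,y)=\big[1-\cos(\vartheta(x)-\vartheta(y))\big]+\cos\vartheta(x)\cos\vartheta(y)\,(1-\phi_t(x,y)).
\]
Let $x\sim y$ and let $z$ be small. The bracket is at most $Cz/v^2$, and it vanishes unless $x\in S$. The other term vanishes unless $h(x)<t-v/\sqrt z$, and then it is at most $Ce^{-v/\sqrt z}$ by (B1). Hence
\[
\Ee_\phi\le Czv^{-2}\one_S+z\cdot o(1).
\]
Let $\Pi$ be the projection on the range of $\Lambda$. Since $\Pi=R\cdot z^{-1}(H+z)\Pi$, we have $\|\one_S\Pi\|_{\HS}^2\le4\|\one_SR\|^2N\le Cw^3N$. So $\tr\one_S\Lambda\le Cw^3zN$, and Lemma~\ref{lem:commutator} gives
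\begin{equation}\label{eq:D}
\Dd_\phi(\Lambda)\le\big(Cw^3v^{-2}+o(1)\big)z^2N\le Cw^{1/3}z^2N .
\end{equation}

\emph{Step 3: proof of \eqref{eq:claim}.} Write $\Lambda=R\tilde\Lambda$, where
\[
\tilde\Lambda=z^{-1}(H+z)\Lambda=\Lambda(2z-\Lambda)/z .
\]
Then $\|\tilde\Lambda\|_{\HS}^2\le z^2N$, and $\Dd_\phi(\tilde\Lambda)\le4\Dd_\phi(\Lambda)$ by Lemma~\ref{lem:commutator}. For $y\in\Omega$ put
\[
K_y=\{x:\phi_t(x,y)>\tfrac12\},\qquad Y_y=K_y\cup\{s>0\}.
\]
If $x\notin Y_y$, then $\vartheta(x)=0$, and so $1-\phi(x,y)\ge\frac12$. Splitting the column $\tilde\Lambda e_y$ into its parts outside and inside $Y_y$, we get
\begin{equation}\label{eq:split}
\|\one_S\Lambda\|_{\HS}^2\le4\|\one_SR\|^2\,\Dd_\phi(\tilde\Lambda)+2z^2N\,\sup_y\|\one_SR\one_{Y_y}\|^2 .
\end{equation}
As $R$ has non-negative entries,
\[
\|\one_SR\one_{Y_y}\|\le\|\one_SR\one_{\{s>0\}}\|+\|\one_{S'}R\|+\|\one_{\{h\ge t\}}R\one_{K_y}\| .
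\]
On $\{h\ge t\}$ we have $R\one_{K_y}(x)\le2\E_x\phi_t(X_\tau,y)=o(1)$ by (B2). So the last norm is $o(1)$, by \eqref{eq:schur} and $R1\le1$. With \eqref{eq:norms} this gives $\|\one_SR\one_{Y_y}\|^2\le Cw^{10/3}$. Inserting this bound, \eqref{eq:norms} and \eqref{eq:D} in \eqref{eq:split} proves \eqref{eq:claim}.

\emph{Step 4: moving the wall.} Suppose that $\sqrt z\,h$ takes values in $[p_0,p_0+A]$ on $\Omega$. For $p=p_0-w$ the potential equals $z/w^2>z$ on $\Omega$, so $\Lambda=0$. For $p=p_0+A$ we have $H=\Delta_\Omega$. In between, $H$ is continuous and piecewise affine in $p$, with $dH/dp=-zw^{-3}\one_S$. Thus
\[
\frac{d}{dp}\tr\Lambda^3=3zw^{-3}\|\one_S\Lambda\|_{\HS}^2 .
\]
Integrating \eqref{eq:claim}, we find that for $z\le z_0(w)$,
\begin{equation}\label{eq:slab}
\sum_i(z-\lambda_i)_+^3\le C(A+1)\,w^{1/3}z^3N_\Omega(z).
\end{equation}

\emph{Step 5: general sets.} Fix $0<\eps<1$. Let $\ell=B/\sqrt z$, and let $\chi_j=\cos\frac\pi2(h/\ell-j)$ on $\{|h/\ell-j|<1\}$ and $\chi_j=0$ elsewhere. Then $\sum_{j\in\Z}\chi_j^2=1$, and
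\begin{align*}
\sum_j\IP{\Delta\chi_ju,\chi_ju}-\IP{\Delta u,u}
&=\tfrac12\sum_{x,y}c(x,y)u(x)u(y)\sum_j(\chi_j(x)-\chi_j(y))^2\\
&\le C\ell^{-2}\|u\|^2 .
\end{align*}
Choose $B=B(\eps)$ so that $C\ell^{-2}\le\eps z$, and put $\Omega_j=\Omega\cap\{\chi_j>0\}$. The map $u\mapsto(\chi_ju)_j$ is an isometry, so the min-max principle gives $N_\Omega(z)\le\sum_jN_{\Omega_j}((1+\eps)z)$.

Apply \eqref{eq:slab} to each $\Omega_j$ at $z'=(1+2\eps)z$, with $A=4B$, and use \eqref{eq:riesz}. For small $z$ no edge joins $\Omega_j$ to $\Omega_{j'}$ when $|j-j'|\ge3$, so $\sum_jN_{\Omega_j}(z')\le3N_\Omega(z')$. Altogether
\[
N_\Omega(z)\le C\eps^{-3}(B+1)\,w^{1/3}\,N_\Omega((1+2\eps)z).
\]
Since $w$ can be taken arbitrarily small, \eqref{eq:rapid} follows.
\end{proof}

The next lemma is our way of checking (B2). Put $F_{t,y}(x)=\E_x\phi_t(X_\tau,y)$, and let $\mathfrak m$ be the supremum in (B2).

\begin{lem}\label{lem:criterion}
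Let $h$ be a height, and let the kernels $\phi_t$ take values in $[0,1]$. Suppose there are a constant $C$ and a set $\mathcal T$ of triples $(t,y,x)$ with $h(x)\ge t-C$, such that:
\begin{enumerate}
\item[(a)] for every $z$, $\mathfrak m\le\sup_{\mathcal T}F_{t,y}(x)$;
\item[(b)] for every $M$ there is $r$ such that each $(t,y,x)\in\mathcal T$ admits elements $g_1,\dots,g_M\in G_0$ with $\dist(g_ix,x)\le r$ and $\sum_i\phi_t(g_ip,y)\le C$ for all $p\in V$.
\end{enumerate}
Then (B2) holds.
\end{lem}

\begin{proof}
The increments of the martingale $h(X_n)$ lie in a finite set and are non-zero infinitely often. So it does not converge, and hence it is almost surely unbounded above. There are finitely many orbits. Therefore, for fixed $r'$, the chain climbs by $r'$ before time $\tau$ with probability $1-o(1)$ as $z\to0$, uniformly in its starting point. Since $\tau$ is memoryless, $F_{t,y}\le\mathfrak m+o(1)$ on $\{h\ge t-r'\}$.

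Fix $M$, and suppose $\mathfrak m\ge C/M$. Let $(t,y,x)\in\mathcal T$ and $F=F_{t,y}$. By (b),
\[
\sum_iF(g_ix)=\E_x\sum_i\phi_t(g_iX_\tau,y)\le C .
\]
So $F(x')\le C/M$ for some $x'$ at distance $j\le r$ from $x$. We have $P^j(x,x')\ge\beta$, where $\beta>0$ depends only on $r$ and the network. From $F\le z+PF$ we get
\[
F(x)\le rz+P^jF(x)\le(1-\beta)\mathfrak m+\beta C/M+o(1).
\]
By (a), $\mathfrak m\le C/M+o(1)$. As $M$ is arbitrary, $\mathfrak m\to0$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Groups without property \texorpdfstring{$\FD$}{HFD}}

\begin{proof}[Proof of Theorem~\ref{thm:amenable} in case (i)]
Every reduced cohomology class has a harmonic representative, see \cite{Oza}. So there is a unitary representation without non-zero finite-dimensional subrepresentations, and a map $b$ from $G$ to its space, such that
\[
b(xy)=b(x)+x.b(y),\qquad\sum_s\mu(s)b(s)=0,\qquad\sum_s\mu(s)\|b(s)\|^2=1 .
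\]
Let $Z_m$ be the random walk started at $1$. Then $\E b(Z_m)=0$ and $\E\|b(Z_m)\|^2=m$. As shown in \cite{Oza},
\[
\sup_{\|\xi\|\le1}\E|\IP{b(Z_m),\xi}|^2=o(m).
\]
Indeed, $\frac1m\E\,b(Z_m)\otimes\overline{b(Z_m)}$ is an ergodic average in the tensor product of the representation with its conjugate, and this product has no invariant vectors.

Fix $K\ge1$, put $\delta=1/(130(2K+1))$, and fix $m$ for which the supremum is at most $\delta m$. Let $y\in G$ and $q(x)=\|b(x)-b(y)\|^2$. The random variable
\[
q(xZ_m)-q(x)=2\operatorname{Re}\IP{b(x)-b(y),x.b(Z_m)}+\|b(Z_m)\|^2
\]
has mean $m$ and second moment at most $8\delta m\,q(x)+C_m$. For finitely supported real $u$, the symmetry of $P^m$ gives
\[
m\|u\|^2=\tfrac12\sum_{x,x'}P^m(x,x')\,(u(x)^2-u(x')^2)\,(q(x')-q(x)).
\]
By the Cauchy--Schwarz inequality and $I-P^m\le m\Delta$,
\[
m^2\|u\|^4\le2m\IP{\Delta u,u}\sum_xu(x)^2\,(8\delta m\,q(x)+C_m).
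\]
So for large $r$, every such $u$ supported in $\{q\le4r^2\}$ satisfies $\|u\|^2\le65\delta r^2\IP{\Delta u,u}$.

Let $z$ be small and $r^2=K/z$. Put $\Lambda=(z-\Delta_\Omega)_+$, and for $y\in\Omega$ let $f=\Lambda e_y$. Then $\IP{\Delta f,f}\le z\|f\|^2$. The function $u=f\cdot\min\{1,(2-\sqrt q/r)_+\}$ has $\IP{\Delta u,u}\le(2z+r^{-2})\|f\|^2$. Hence
\[
\sum_{q(x)\le r^2}f(x)^2\le\|u\|^2\le65\delta(2K+1)\|f\|^2=\tfrac12\|f\|^2 .
\]
For the kernel $\phi(x,y)=\exp(-\|b(x)-b(y)\|^2/r^2)$ it follows that $\Dd_\phi(\Lambda)\ge\frac14\tr\Lambda^2$. Since $\Ee_\phi\le r^{-2}$, Lemma~\ref{lem:commutator} gives
\[
\tr\Lambda^3\le z\tr\Lambda^2\le4zr^{-2}\tr\Lambda\le\frac4K\,z^3N_\Omega(z).
\]
As $K$ is arbitrary, \eqref{eq:riesz} gives \eqref{eq:rapid}.
\end{proof}

\subsection{Branching heights on groups}

Let $G_0\le G$ have finite index, and write $G=\bigsqcup_jG_0x_j$ with $x_1=1$. Let $\chi:G_0\to\R$ be a non-zero homomorphism, and put $h_0(gx_j)=\chi(g)$. The function $\Delta h_0$ is $G_0$-invariant. Its sum over the cosets is zero, because $\mu$ is symmetric. So we can add a $G_0$-invariant function to $h_0$ to get a harmonic function $h$. This is a height, and
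\[
h(gx)=\chi(g)+h(x)\qquad(g\in G_0,\ x\in G).
\]

Let $\Gamma$ be a finitely generated group. Call a non-zero homomorphism $\chi:\Gamma\to\R$ \textbf{connected} if $\{\chi\le0\}$ spans a connected subgraph of a Cayley graph of $\Gamma$. This does not depend on the finite generating set. We use the theorem of Bieri, Neumann and Strebel \cite{BNS} in the following form, see \cite{Str}.

\begin{quote}
A subgroup of $\Gamma$ containing $[\Gamma,\Gamma]$ is finitely generated if and only if every non-zero homomorphism $\Gamma\to\R$ vanishing on it is connected.
\end{quote}

We also use a standard remark.

\begin{quote}
$(\ast)$ If for some $K$ any two points of $\{\chi\le0\}$ are joined by a path in $\{\chi\le K\}$, then $\chi$ is connected.
\end{quote}

To see this, take a generator $s$ with $\chi(s)<0$ and $x,y\in\{\chi\le0\}$. Join $x$ to $xs^m$ and $y$ to $ys^m$ along $s$. By translation, $xs^m$ and $ys^m$ are joined in $\{\chi\le K+m\chi(s)\}$, and it suffices to take $m$ large.

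\begin{proof}[Proof of Theorem~\ref{thm:amenable} in case (ii)]
Let $G_0$ have finite index, with $[G_0,G_0]$ not finitely generated. Then some non-zero $\chi:G_0\to\R$ is not connected. Let $h$ be the associated height. Generate $G_0$ by those elements $x_isx_j^{-1}$, $s\in\supp\mu$, that lie in $G_0$. Then the projection $gx_j\mapsto g$ takes paths in $(G,\mu)$ to paths in the Cayley graph of $G_0$.

For $K\ge0$ let $N_K$ be the set of $n\in\ker\chi$ that are joined to $1$ in $\{\chi\le K\}$. These are subgroups increasing to $\ker\chi$. We claim that each is proper. Given $g$ with $\chi(g)\le0$, rearrange a word for $g$ so that the letters with negative $\chi$ come first, and let $g'$ be the product. Then $gg'^{-1}\in\ker\chi$, and the new word spells a path from $gg'^{-1}$ to $g$ in $\{\chi\le0\}$. So if $N_K=\ker\chi$, then $\chi$ is connected by $(\ast)$, a contradiction. It follows that every $N_K$ has infinite index in $\ker\chi$, since otherwise the chain of subgroups would stabilize.

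Let $\phi_t(x,y)=1$ if $x$ and $y$ lie in the same component of $\{h<t\}$, and $\phi_t(x,y)=0$ otherwise. These are kernels. They satisfy (B1), because $h$ changes by a bounded amount along an edge. Let $\mathcal T$ consist of the triples $(t,y,x)$ with $\phi_t(x,y)=1$ in which $x$ has a neighbour in $\{h\ge t\}$. A walk that starts in $\{h\ge t\}$ can enter the component of $y$ only at such a point $x$. This gives (a) of Lemma~\ref{lem:criterion}.

For (b), fix a large $K$ and elements $n_1,\dots,n_M\in\ker\chi$ in distinct left cosets of $N_K$. Let $(t,y,x)\in\mathcal T$ and write $x=gx_j$. Then $|t-\chi(g)|$ is bounded. Put $g_i=gn_i^{-1}g^{-1}\in\ker\chi$. The points $g_i^{-1}x=gn_ix_j$ have the same height as $x$, and their distance from $x$ is bounded in terms of the $n_i$ and the $x_j$. They lie in distinct components of $\{h<t\}$. Otherwise, by projecting and translating a path, we would join two of the $n_i$ in $\{\chi\le K\}$. So the translates of the component of $y$ by the $g_i^{-1}$ are disjoint, that is, $\sum_i\phi_t(g_ip,y)\le1$ for all $p$.

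Thus $h$ branches, and Theorem~\ref{thm:wall} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amenable} in case (iii)]
We use a theorem of Groves \cite{Grv} and Breuillard \cite{Bre}. It states that a finitely generated solvable group that is not virtually nilpotent has a finite index subgroup with a homomorphism to the affine group of a field, whose image is not virtually nilpotent. So some finite index subgroup $G_0\le G$ acts on a field by maps $\zeta\mapsto\alpha(g)\zeta+\gamma(g)$, through a polycyclic group that is not virtually nilpotent.

This image contains a non-zero translation $T$, and some $\alpha=\alpha(g)$ has infinite order. The translations form a finitely generated group that contains $\Z[\alpha]T$. So the field has characteristic zero and $\alpha$ is an algebraic integer. By Kronecker's theorem, $\alpha$ has a complex conjugate of modulus greater than $1$. The coefficients generate a finitely generated field. We may therefore assume that $G_0$ acts on $\C$ and that $\chi=\log|\alpha(\cdot)|$ is non-zero. Let $h$ be the associated height.

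Put $\zeta(gx_j)=\gamma(g)$. This map $G\to\C$ is $G_0$-equivariant, so $|\zeta(x)-\zeta(y)|\le Ce^{h(x)}$ for $x\sim y$. Hence the kernels
\[
\phi_t(x,y)=\exp\big(-e^{-2t}|\zeta(x)-\zeta(y)|^2\big)
\]
satisfy (B1). Let $\mathcal T$ consist of the triples with $h(x)=t$. Condition (a) of Lemma~\ref{lem:criterion} holds because $\phi_t$ increases with $t$.

For (b), let $n\in G_0$ act as the translation by $T$. For $x=gx_j$ put $g_i=gn^ig^{-1}$. Then $\dist(g_ix,x)=\dist(n^ix_j,x_j)$. Moreover $g_i$ acts as the translation by $i\alpha(g)T$, where $|\alpha(g)T|\ge ce^t$ for a constant $c>0$. So $\sum_i\phi_t(g_ip,y)$ is bounded independently of $M$, $p$ and $y$. Again $h$ branches, and Theorem~\ref{thm:wall} applies.
\end{proof}

\subsection{Elementary amenable groups}

Let $\gamma_1(\Gamma)=\Gamma$ and $\gamma_{i+1}(\Gamma)=[\Gamma,\gamma_i(\Gamma)]$.

\begin{lem}\label{lem:central}
If $\Gamma$ and $[\Gamma,\Gamma]$ are finitely generated, then so is every normal subgroup of $\Gamma$ with nilpotent quotient.
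\end{lem}

\begin{proof}
Subgroups of finitely generated nilpotent groups are finitely generated, so it suffices to treat the groups $\gamma_i=\gamma_i(\Gamma)$. Suppose that $i\ge2$ and that $\gamma_i$ is finitely generated. By the Bieri--Neumann--Strebel theorem, we must show that every non-zero $\chi:\gamma_i\to\R$ vanishing on $\gamma_{i+1}$ is connected.

Such a $\chi$ is invariant under conjugation by $\Gamma$, and $\chi([a,b])$ is additive in each of $a\in\Gamma$ and $b\in\gamma_{i-1}$. Choose $a,b$ with $\chi([a,b])=-\kappa<0$. Then $g=[a^n,b^n]\in\gamma_i$ has $\chi(g)=-\kappa n^2$.

We work in a Cayley graph of $\gamma_i$. There is $C$ such that conjugation by $a^{\pm1}$ or $b^{\pm1}$ takes two points joined in $\{\chi\le K\}$ to two points joined in $\{\chi\le K+C\}$. Hence, if $x,y$ are joined in $\{\chi\le K\}$, then $xg=g(g^{-1}xg)$ and $yg$ are joined in $\{\chi\le K+4Cn-\kappa n^2\}$. Fix $n$ with $\kappa n^2\ge4Cn+1$.

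Now let $x,y\in\{\chi\le0\}$. For large $m$, the points $xg^m$ and $yg^m$ are joined in $\{\chi\le0\}$. Repeating a fixed word for $g$ joins $x$ to $xg^m$ and $y$ to $yg^m$ in $\{\chi\le K_0\}$, with $K_0$ independent of $x$, $y$ and $m$. By $(\ast)$, $\chi$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(a)]
Suppose that neither (ii) nor (iii) of Theorem~\ref{thm:amenable} holds. We show that $G$ is virtually nilpotent, by an induction in the manner of Chou \cite{Chou}.

Let $\mathcal N$ be the set of normal subgroups $N$ of $G$ with $G/N$ virtually polycyclic. For $N\in\mathcal N$ the quotient is virtually nilpotent, as (iii) fails. Since (ii) fails, Lemma~\ref{lem:central}, applied to a finite index subgroup, shows that $N$ is finitely generated. It remains to prove that $\mathcal N$ contains the trivial group.

By \cite[Lemma~3.1]{KLM}, the elementary amenable groups are the union of subgroup-closed classes $\mathcal X_\alpha$, indexed by ordinals. Here $\mathcal X_0$ consists of the trivial group, and unions are taken at limit ordinals. A group is in $\mathcal X_{\beta+1}$ if it has a normal subgroup that is locally in $\mathcal X_\beta$, with finitely generated virtually abelian quotient.

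Choose $N\in\mathcal N\cap\mathcal X_\alpha$ with $\alpha$ minimal, and suppose $\alpha>0$. Then $\alpha=\beta+1$, and there is $K\lhd N$, locally in $\mathcal X_\beta$, with $N/K$ virtually abelian. As $N$ is finitely generated, it has a characteristic subgroup $N_1$ of finite index with $[N_1,N_1]\le K$. Then $[N_1,N_1]\in\mathcal N$. So this group is finitely generated, and hence lies in $\mathcal X_\beta$. This contradicts the choice of $\alpha$.
\end{proof}

\subsection{Polynomial growth}

Let $D<\infty$. The return probability of the continuous time walk is comparable to $t^{-D/2}$ for $t\ge1$, see \cite{HSC}. It equals $\int e^{-tz}\,dN_G(z)$, and therefore
\begin{equation}\label{eq:NG}
cz^{D/2}\le N_G(z)\le Cz^{D/2}\qquad(0<z\le2).
\end{equation}
For the upper bound take $t=1/z$. For the lower bound take $t$ to be a large multiple of $1/z$, and use the upper bound. We will also use that $|B_r|\le Cr^D$, and that $\lambda_1(B_r)\le Cr^{-2}$, as the test function $(r-\dist(1,\cdot))_+$ shows. Finally, $\lambda_{|\Omega|}\ge1-\mu(1)>0$ for every $\Omega$, by taking the trace.

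\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(b)]
Suppose that \eqref{eq:yang} holds with constant $C_0$ whenever $\lambda_k\le z_0$. We may assume $z_0<1-\mu(1)$. By convexity on each interval $[\lambda_k,\lambda_{k+1}]$,
\[
\sum_i(z-\lambda_i)_+^2\le C_0\sum_i(z-\lambda_i)_+\lambda_i\qquad(z\le z_0).
\]
This says that $z^{-2-2/C_0}\sum_i(z-\lambda_i)_+^2$ is non-decreasing on $(0,z_0]$. For $\Omega=B_r$ with $r$ large, this quantity is at least $cr^{4/C_0}$ at $z=2\lambda_1$, and at most $Cr^D$ at $z=z_0$. Hence $C_0\ge4/D$.

Next let $m_j=\inf\{\lambda_1(\Omega):|\Omega|\le2^j\}$. A normalized first eigenfunction $u$ satisfies $\frac12\le\|E_{2\lambda_1}u\|^2\le|\Omega|N_G(2\lambda_1)$. Together with \eqref{eq:NG} and the bounds for balls, this shows that $m_j$ is comparable to $2^{-2j/D}$. So $\limsup m_{j-1}/m_j\ge2^{2/D}$.

Take a connected $\Omega$ with $|\Omega|\le2^j$ and $\lambda_1\le(1+1/j)m_j$. A second eigenfunction changes sign. The sets where it is positive and negative both have first eigenvalue at most $\lambda_2(\Omega)$, and one of them has at most $2^{j-1}$ points. Thus $\lambda_2(\Omega)\ge m_{j-1}$, and the claim follows along a subsequence.
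\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent} for $D<\infty$]
Let $z=\lambda_\ell$ and $z'=C_1(k/\ell)^{2/D}z$, with $C_1$ large. If $z'\le2$, then Theorem~\ref{thm:comparison} and \eqref{eq:NG} give $N_\Omega(5z')\ge c(z'/z)^{D/2}\ell\ge k$. If $z'>2$, then $\lambda_k\le z'$ anyway. So $\lambda_k\le5z'$ in both cases.

Conversely, for $\Omega=B_r$ and $k=|B_r|$ we have $\lambda_k/\lambda_1\ge cr^2\ge c'k^{2/D}$.
\end{proof}

\subsection{Superpolynomial growth}

We use the following result of Breuillard, Green and Tao \cite[Corollary~11.2]{BGT}. For every $K$ there is $r$ such that, if a finite set $A\subset G$ satisfies $A\supset B_r$ and $|A^2|\le K|A|$, then $G$ is virtually nilpotent.

\begin{lem}\label{lem:bgt}
Let $G$ be amenable with $D=\infty$. Let $m\ge1$ be an integer and $K_m=\frac18(\frac87)^{2m-1}$. Then $N_G(4mz)\ge K_mN_G(z)$ for all sufficiently small $z$.
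\end{lem}

\begin{proof}
Suppose that $N_G(4mz)<K_mN_G(z)$ for arbitrarily small $z$. For such $z$ put $\psi(g)=E_z(1,g)^2/N_G(z)^2$. This is a non-negative positive definite function, with $\psi(1)=1$ and $\sum_g\psi(g)=1/N_G(z)$. By \eqref{eq:Ez},
\[
\sum_s\mu(s)(1-\psi(s)^j)\le2jz\qquad(j\ge1).
\]
Let $A=\{\psi\ge\frac78\}$. Since $\sqrt{1-\psi}$ is subadditive, $A$ contains a ball of radius $c/\sqrt z$, and $A^2\subset\{\psi\ge\frac12\}$. Hence $|A^2|\le2/N_G(z)$.

The operator $T(x,y)=\psi(x^{-1}y)^m$ is bounded, positive and left-invariant. For the trace $\operatorname{Tr}X=X(1,1)$ on such operators, we have $\operatorname{Tr}T=1$ and $\operatorname{Tr}T\Delta\le2mz$. So $\operatorname{Tr}TE_{4mz}\ge\frac12$, and the Cauchy--Schwarz inequality gives $\operatorname{Tr}T^2\cdot N_G(4mz)\ge\frac14$. Therefore
\[
\frac1{4K_mN_G(z)}\le\sum_g\psi(g)^{2m}\le|A|+\frac{(7/8)^{2m-1}}{N_G(z)}=|A|+\frac1{8K_mN_G(z)} .
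\]
Thus $|A^2|\le16K_m|A|$. For small $z$ this makes $G$ virtually nilpotent, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent} for $D=\infty$]
If $G$ is not amenable, then $\lambda_k/\lambda_\ell\le2/\lambda_{\min}$. Suppose that $G$ is amenable. Given $\theta>0$, choose $m$ so that $q=160m$ satisfies $q\le(K_m/4)^\theta$. By Lemma~\ref{lem:bgt} and Theorem~\ref{thm:comparison} with $z'=32mz$, there is $z_0\in(0,2)$ such that
\[
N_\Omega(qz)\ge\tfrac14K_m\,N_\Omega(z)\qquad(z\le z_0).
\]
Let $j\ge0$ be the least integer with $(K_m/4)^j\ge k/\ell$, so that $q^j\le q(k/\ell)^\theta$. If $q^j\lambda_\ell\le z_0$, then iteration gives $\lambda_k\le q^j\lambda_\ell$. Otherwise $\lambda_k\le2\le(2/z_0)\,q^j\lambda_\ell$.
\end{proof}

\subsection{Trees}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Fix an end of $\T_d$, and let $h$ be minus the Busemann function, as used in \cite{HY}. Each vertex has one parent, where $h$ is larger by $1$, and $d-1$ children, where $h$ is smaller by $1$. The function $f=(d-1)^{h/2}$ satisfies $Pf=\rho f$, with $\rho=1-\lambda_{\min}$.

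Consider the network with weights $c(x,y)f(x)f(y)$, and let $\Delta'$ be its Laplacian. Then $\Delta-\lambda_{\min}=\rho f\Delta'f^{-1}$. So its Dirichlet eigenvalues are $(\lambda_i-\lambda_{\min})/\rho$, and its spectrum starts at $0$. Its chain moves to the parent with probability $\frac12$, and otherwise to a uniformly chosen child. Hence $h$ is a height, with $G_0$ the group of automorphisms fixing the end.

Define $\phi_t$ and $\mathcal T$ by the components of $\{h<t\}$, as in case (ii) of Theorem~\ref{thm:amenable}. Then (B1) and condition (a) of Lemma~\ref{lem:criterion} hold as before. If $(t,y,x)\in\mathcal T$, then $x$ is the top vertex of its component. Its $j$-th ancestor has $(d-1)^j$ descendants of height $h(x)$. These lie in distinct components, and they are permuted transitively by elements of $G_0$ that fix the ancestor. This gives (b), and Theorem~\ref{thm:wall} completes the proof.
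\end{proof}

\section{Applications and questions}\label{sec:applications}

In this section $G$ is amenable and $(G,\mu)$ has rapid spectral growth. This holds, for example, when $G$ is solvable of exponential growth. First, Yang's second inequality, and with it the Payne--P\'olya--Weinberger inequality, holds with vanishing constant.

\begin{cor}
For every $\eps>0$ there is $z_0>0$ such that, for all finite $\Omega\subset G$ and all $k$ with $\lambda_k\le z_0$,
\[
\lambda_{k+1}\le(1+\eps)\,\frac1k\sum_{i=1}^k\lambda_i\le(1+\eps)\lambda_k .
\]
\end{cor}

\begin{proof}
Fix a large $M$ and let $j=\lceil k/M\rceil$. If $\lambda_k$ is small, then $\lambda_{k+1}\le\lambda_{2Mj}\le(1+1/M)\lambda_j$. On the other hand, $\frac1k\sum_{i\le k}\lambda_i\ge(1-1/M)\lambda_j$.
\end{proof}

Second, the inequalities pass to the spectrum of the whole group.

\begin{cor}
For every $\eps>0$ we have $N_G((1+\eps)z)/N_G(z)\to\infty$ as $z\to0$. In particular, the spectrum of $\Delta$ meets $[z,(1+\eps)z]$ for all small $z$.
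\end{cor}

\begin{proof}
Along a F{\o}lner sequence, the moments of the normalized eigenvalue distribution of $\Delta_\Omega$ converge to those of $dN_G$. So $N_\Omega/|\Omega|\to N_G$ at continuity points. Apply \eqref{eq:rapid}, with $\eps/2$ in place of $\eps$, at a point $z_1$ slightly above $z$ such that $z_1$ and $(1+\eps/2)z_1$ are continuity points.
\end{proof}

Two questions remain open. Does every amenable group with $D=\infty$ have rapid spectral growth? By Theorem~\ref{thm:amenable}, a counterexample would have property $\FD$, and all its finite index subgroups would have finitely generated commutator subgroups. And is the bound $C_Y^0\ge4/D$ an equality for every virtually nilpotent group? We do not know this for the Heisenberg group. Positive answers to both would give $C_Y^0=4/D$ for all amenable groups, the exact counterpart of \eqref{eq:euclid}.

\end{document}
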